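\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=.1em}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Perpetual Migration in the Core--Periphery Model:\\ Potential, Circulation, and Nonexistence of Stable Spatial Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask whether Krugman's core--periphery model with many regions always has a stable spatial equilibrium. It does so if and only if the usual no-black-hole condition fails. Whenever that condition holds, there is a geography whose only equilibrium is unstable and in which almost every migration path converges to a cycle. Along the cycle, three cities take turns hosting nearly all of manufacturing. Transport costs are symmetric and obey the triangle inequality, and the regions differ only in location. More generally, long-run migration can approximate any smooth flow on a sphere of any dimension, including chaotic flows. The proofs use the location of immobile demand to prescribe a potential function, and then show that intercity trade drives the economy along the set of its maximizers. In contrast, in the Helpman and Allen--Arkolakis models, migration driven by log real wages converges for every symmetric geography, even when equilibria are multiple.
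\end{abstract}

\noindent\textbf{Keywords:} core--periphery model; migration dynamics; stability; potential function; limit cycles.

\medskip
\noindent\textbf{JEL Classification:} C62, F12, R12, R13, R23

\section{Introduction}

Economic geography explains the location of activity as the outcome of trade and migration. In the core--periphery (CP) model of Krugman (1991), goods markets determine real wages at each distribution of workers, and workers move gradually toward the regions that offer more. Firms are drawn to large markets and workers to cheap goods, while the demand of immobile farmers pulls production apart. The predictions of the model are taken to be the stable equilibria of this process (Fujita et al., 1999).

This practice presumes that migration settles down. With two regions it must, because the state is one-dimensional. With many regions an equilibrium still exists, but it need not attract anything. The question of whether a stable one exists when utility depends on the whole spatial distribution goes back at least to Ginsburgh et al.\ (1985). To our knowledge, it has remained open for the CP model.

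We settle the question for all parameter values. Let $\mu$ be the expenditure share of manufactures and $\sigma$ the elasticity of substitution. Every geography has a stable equilibrium if and only if $\mu\ge(\sigma-1)/\sigma$ (Propositions \ref{p:hole} and \ref{p:main}). This is the ``black hole'' case, which the literature excludes by assumption. For all other parameters, we construct a geography in which almost every path approaches a cycle of nearly maximal amplitude. We then show that long-run migration can approximate an arbitrary flow on a sphere (Proposition \ref{p:any}). The same results hold for the footloose entrepreneur model of Forslid and Ottaviano (2003).

The construction has two parts. When cities trade only with a rural hinterland, migration can be made to climb a potential function, which we shape by placing the farmers. We choose a potential that is maximized along a whole manifold. A little trade between cities then moves workers along that manifold. This force has nonzero circulation, so the motion need never stop.

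Immobile demand is essential. For the models of Helpman (1998) and Allen and Arkolakis (2014), which have no farmers, we find a potential for every symmetric geography and use it to prove convergence (Proposition \ref{p:AA}).

\section{Related literature}

The two-region CP model is well understood (Baldwin, 2001; Robert-Nicoud, 2005; Kucheryavyy et al., 2024). With more regions, the analysis concerns the local stability and bifurcation of particular patterns in regular geographies (Akamatsu et al., 2012, 2019; Ohtake, 2025; Ikeda et al., 2026). Currie and Kubin (2006) obtain chaos with two regions in discrete time. It is caused by overshooting and has no continuous-time counterpart.

Stable equilibria are known to exist in two settings. Tabuchi and Zeng (2004) treat negligible interregional externalities. The other setting is that of potential games (Sandholm, 2001), which covers the solvable variant of the CP model studied by Oyama (2009). Our results show that existence does not extend to the CP model itself. Proposition \ref{p:any} is in the spirit of Debreu (1974) on excess demand and Smale (1976) on competing species. Those results choose the functional forms, whereas we may choose only the number of regions and the distances between them.

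The proofs borrow several tools. Cities that do not trade with each other compete as the retail centers of Harris and Wilson (1978) do, and we use the fact that the consumers' log-sum is a potential for their revenues (Osawa et al., 2020). Mixing logit shares over positive stable variables is familiar from the nested logit (Cardell, 1997). The perturbation argument rests on Fenichel (1971, 1979). Proposition \ref{p:AA} uses the reduction of symmetric gravity equations in Allen and Arkolakis (2014), together with the \L ojasiewicz argument as in Absil and Kurdyka (2006).

\section{The model}

We write $S_N$ for the unit simplex in $\R^N$, $S_N^\circ$ for its relative interior, and $e_1,\dots,e_N$ for its vertices.

A \emph{geography} is a set of $N$ regions with a metric $d$. Shipping from $i$ to $j$ incurs the iceberg cost $e^{d_{ij}}$, so the freeness of trade is $\phi_{ij}=e^{-(\sigma-1)d_{ij}}$. Equivalently, a geography is a symmetric matrix $\Phi=(\phi_{ij})$ with
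\begin{equation}\label{e:metric}
\phi_{ii}=1,\qquad 0<\phi_{ij}<1\quad(i\ne j),\qquad \phi_{ik}\ge\phi_{ij}\phi_{jk}.
\end{equation}
Each region has the same share $a_j=1/N$ of the farmers. The distribution of workers is $\lambda\in S_N$.

Let $w_i$ be the wage, and set $\Pi_i=w_i^\sigma$, $\rho=(\sigma-1)/\sigma$, and $\nu=\mu/\rho$. The short-run equilibrium conditions (Fujita et al., 1999, Chapter 5) are
\begin{equation}\label{e:SR}
m_i=\lambda_i\Pi_i^{-\rho},\qquad \Delta=\Phi m,\qquad
\Pi_i=\sum_j\phi_{ij}\frac{\mu m_j\Pi_j+(1-\mu)a_j}{\Delta_j},\qquad
\Omega_i=\Pi_i\Delta_i^{\nu}.
\end{equation}
Here $m_j\Pi_j=\lambda_jw_j$ is the wage bill, $\Delta_j^{1/(1-\sigma)}$ is the price index, and $\Omega_i^{1/\sigma}$ is the real wage.

Below we use only \eqref{e:SR} and the inequalities
\[
0\le\rho<1,\qquad 0<\mu<1,\qquad \nu>\mu.
\]
This also covers the footloose entrepreneur model with expenditure share $\mu'$, in which $\Pi_i=w_i$ and $(\rho,\mu,\nu)=(0,\mu'/\sigma,\mu'/(\sigma-1))$. In both models, the \emph{no-black-hole condition} is $\nu<1$. Proofs not given in the text are in Appendix \ref{a:proofs}.

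\begin{lemma}\label{l:SR}
For each $\lambda\in S_N$, \eqref{e:SR} has a unique positive solution $\Pi$. It is smooth in $\lambda$ and satisfies $\sum_im_i\Pi_i=1$.
\end{lemma}

Fix a smooth function $u$ on $(0,\infty)$ with $u'>0$. Workers migrate according to
\begin{equation}\label{e:D}\tag{D}
\dot\lambda_i=\lambda_i\Big(u(\Omega_i)-\sum_j\lambda_ju(\Omega_j)\Big).
\end{equation}
The standard specification takes $u(\Omega_i)$ to be the real wage.

\begin{definition}
A distribution $\lambda$ is a \emph{spatial equilibrium} if $\lambda_i>0$ implies $\Omega_i=\max_j\Omega_j$. It is \emph{stable} if it is Lyapunov stable under \eqref{e:D}, and \emph{unstable} otherwise.
\end{definition}

\section{Existence of stable equilibria}

In the black-hole case, the familiar two-region argument extends to every geography.

\begin{proposition}\label{p:hole}
If $\nu\ge1$, full agglomeration in any region is a stable spatial equilibrium.
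\end{proposition}

\begin{proof}
At $\lambda=e_i$ we have $\Pi_i=m_i=1$ and $\Delta_j=\phi_{ij}$. For $j\ne i$, \eqref{e:metric} gives
\[
\Pi_j=\mu\phi_{ij}+(1-\mu)\sum_ka_k\frac{\phi_{jk}}{\phi_{ik}}<\frac1{\phi_{ij}}.
\]
Hence $\Omega_j<\phi_{ij}^{\nu-1}\le1=\Omega_i$, and every $\lambda_j$ with $j\neq i$ decays exponentially near $e_i$.
\end{proof}

Our main result is that existence fails for all remaining parameter values.

\begin{proposition}\label{p:main}
Let $\nu<1$ and $\zeta>0$. There is a geography with the following properties.
\begin{enumerate}
\item There is exactly one spatial equilibrium, and it is unstable.
\item One periodic orbit is the limit set of the solution of \eqref{e:D} from Lebesgue-almost every initial distribution.
\item On this orbit, all workers live in three regions. Each of the three hosts a share greater than $1-\zeta$ during part of the period.
\end{enumerate}
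\end{proposition}

Section \ref{s:pot} develops the construction, and Section \ref{s:three} completes the proof. Until Section \ref{s:AA}, we assume $\nu<1$ and write $\alpha=1-\nu\in(0,1)$.

\section{Potential and circulation}\label{s:pot}

\subsection{Cities and their hinterland}

Consider $n$ \emph{cities} with freeness matrix $\Phi$. Describe a farmer by a vector $c\in S_n$, meaning that her access to the cities is proportional to $\Phi c$. A farmer who lives in city $j$ has $c=e_j$. For a probability measure $A$ on $S_n$, the \emph{hinterland economy} $(\Phi,A)$ is \eqref{e:SR} with the third equation replaced by
\begin{equation}\label{e:hinter}
\Pi_i=\mu\sum_j\phi_{ij}\frac{m_j\Pi_j}{\Delta_j}+(1-\mu)\int\frac{(\Phi c)_i}{c\cdot\Delta}\,dA(c).
\end{equation}

A hinterland economy confines workers to the cities. The next lemma removes this restriction by scattering the farmers over remote \emph{villages} where no worker wants to live. We identify $S_n$ with a face of $S_N$ and write $\delta_c$ for a point mass.

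\begin{lemma}\label{l:village}
Let $\Phi$ be a geography with $n$ regions, and let $N$ be sufficiently large. For any $c^1,\dots,c^N\in S_n$ with $c^i=e_i$ for $i\le n$, there is a geography with $N$ regions such that:
\begin{enumerate}
\item $\Omega_v<\Omega_i$ for all $v>n$, all $i\le n$, and all $\lambda\in S_N$;
\item on $S_n$, the values $\Omega_1,\dots,\Omega_n$ are those of the hinterland economy $(\Phi,N^{-1}\sum_j\delta_{c^j})$.
\end{enumerate}
\end{lemma}

\subsection{Prescribing the potential}

Suppose first that the cities do not trade with each other, so that $\Phi=I$. Then \eqref{e:hinter} says that $\Pi$ is the gradient of the log-sum
\[
H_A(m)=\int\log(c\cdot m)\,dA(c).
\]
We will work in the coordinates $y_i=m_i^\alpha/\sum_jm_j^\alpha$.

\begin{lemma}\label{l:stable}
There is a probability measure $A^*$ on $S_n$ with $H_{A^*}(m)=\alpha^{-1}\log\sum_jm_j^\alpha+\mathrm{const}$. For every polynomial $W$, there is a signed measure $A^W$ of total mass zero, with $|A^W|$ bounded by a multiple of $A^*$, such that $H_{A^W}(m)=\alpha^{-1}W(y)+\mathrm{const}$.
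\end{lemma}

Under $A^*$, every city has $\Omega_i=1/\sum_jm_j^\alpha$, so agglomeration and dispersion forces cancel exactly. This neutral hinterland can be tilted toward a chosen potential. Let
\begin{equation}\label{e:V}
V(y)=\sum_ik_i\log y_i+W(y),\qquad k_i>0,\quad W\text{ a polynomial},
\end{equation}
and, for small $\eta>0$, define the probability measure
\begin{equation}\label{e:A0}
A_0=\Big(1-\eta\sum_ik_i\Big)A^*+\eta\sum_ik_i\delta_{e_i}+\eta A^W\ \ge\ \tfrac12A^*.
\end{equation}
Then $H_{A_0}=H_{A^*}+\eta V/\alpha+\mathrm{const}$. For a function $E(y)$, write $D_iE=\partial_iE-y\cdot\nabla E$, so that $m_i\,\partial E/\partial m_i=\alpha y_iD_iE$. With $h_i=D_iV$, the economy $(I,A_0)$ has
\begin{equation}\label{e:base}
m_i\Pi_i=R_i:=y_i(1+\eta h_i),\qquad \Omega_i=\frac{1+\eta h_i}{\sum_jm_j^\alpha}.
\end{equation}
Its interior equilibria are therefore the critical points of $V$ on $S_n^\circ$.

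\begin{definition}
A function \eqref{e:V} is \emph{admissible} if its critical set in $S_n^\circ$ consists of a point $y^*$ and a compact connected smooth manifold $M$, where:
\begin{enumerate}
\item at $y^*$, the Hessian $V''$ is nondegenerate and has a positive direction;
\item along $M$, it is negative semidefinite with kernel $TM$.
\end{enumerate}
\end{definition}

\subsection{Trade between cities}

Now choose some disjoint pairs of cities, and let the two cities in each pair trade a little. Put $s=1/\alpha$ and $\kappa=\mu/(1-\mu)$. If $i$ is paired with $j$, define
\[
F_i(y)=(\nu-\kappa)(y_j/y_i)^s+\kappa(y_j/y_i)^{1-s}.
\]
Set $F_i=0$ if $i$ is unpaired. The term in $\nu$ is the gain from cheaper goods. The two terms in $\kappa$ are the sales lost to imports and the sales gained from exports.

Let $\Theta=\sum_iF_i\,dy_i$. Differentiating, and using $(\nu-\kappa)s-\kappa(1-s)=\nu s-\kappa$, we obtain
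\begin{equation}\label{e:curl}
d\Theta=\sum_{\text{pairs}}J(y_i,y_j)\,dy_j\wedge dy_i,\qquad
J(z,q)=\Big(\frac{\nu}{1-\nu}-\frac{\mu}{1-\mu}\Big)\frac{q^{2s-1}-z^{2s-1}}{(zq)^s}.
\end{equation}
Since $\nu>\mu$, $J(z,q)$ has the sign of $q-z$. Thus $\Theta$ is not the differential of any function, even though transport costs are symmetric.

The next proposition shows that $\Theta$ governs the long run. To state it, let $g=\sum_idy_i^2/y_i$ and
\[
\gamma=\frac{1-\rho}{\alpha}+\rho,\qquad
\Lambda(y)=\frac{(y_i^\gamma)_i}{\sum_jy_j^\gamma},\qquad
\chi(y)=\Big(\sum_jy_j^\gamma\Big)^{\alpha/(1-\rho)},\qquad
\psi(y)=\frac{\chi u'(\chi)}{\gamma}>0.
\]

\begin{proposition}\label{p:red}
Let $V$ be admissible and let $f$ be a smooth function on $M$. Define a tangent vector field $Y$ on $M$ by
\[
g(Y,\cdot)=\psi\,(\Theta|_M+df).
\]
For every $\zeta>0$, there are a geography, a $C^1$ embedding $\iota:M\to S_n^\circ\subset S_N$ with $|\iota-\Lambda|<\zeta$, and a vector field $Y'$ on $M$ with $\|Y'-Y\|_{C^1}<\zeta$, such that:
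\begin{enumerate}
\item $\iota(M)$ is invariant, and $\iota$ carries a positive constant multiple of $Y'$ to the vector field \eqref{e:D};
\item exactly one spatial equilibrium lies outside $\iota(M)$, and it is unstable;
\item $\iota(M)$ contains the limit set of almost every solution of \eqref{e:D} in $S_N$.
\end{enumerate}
\end{proposition}

\section{The three-city economy}\label{s:three}

When $M$ is a closed curve, only the circulation of $\Theta$ around it matters.

\begin{proof}[Proof of Proposition \ref{p:main}]
Take $n=3$ and pair city $1$ with city $2$. Let $p=y_1y_2^2y_3$, fix $p_0\in(0,1/64)$, and set
\[
V=\log p-p/p_0,\qquad\text{so that}\qquad dV=(1-p/p_0)\,d\log p.
\]
The function $\log p$ is strictly concave and is maximized at $y^*=(\frac14,\frac12,\frac14)$, where $p=1/64$. The critical set of $V$ thus consists of $y^*$ and the closed curve $M=\{p=p_0\}$. The Hessian is positive definite at $y^*$ and equals $-(d\log p)^2$ on $M$. Hence $V$ is admissible.

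Let $B=\{p\ge p_0\}$. By \eqref{e:curl} and Stokes' theorem,
\[
\oint_M\Theta=\pm\iint_BJ(y_1,y_2)\,dy_1\,dy_2 .
\]
Exchanging $y_1$ and $y_2$ reverses the sign of $J$, and it strictly raises $p$ when $y_1>y_2$. It therefore maps $B\cap\{y_1>y_2\}$ into $B\cap\{y_2>y_1\}$. The image misses a neighborhood of each point of $M$ with $y_2>y_1$, and the segment from $y^*$ to $e_2$ contains such a point. So the double integral is positive.

Since the circulation is nonzero, there is an $f$ for which $\Theta|_M+df$ is a nonzero constant multiple of the arc-length form. Then $Y$ has no zero, and neither does any nearby $Y'$. In Proposition \ref{p:red}, $\iota(M)$ is therefore a periodic orbit, which gives (a) and (b).

For (c), fix an interior point close to each vertex, and take $p_0$ so small that all three points lie in $B$. Then $M$ meets the segment from each point to its vertex. The claim follows because $\Lambda$ is continuous on $S_3$ and fixes the vertices, and $\iota$ is arbitrarily close to $\Lambda$.
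\end{proof}

\begin{remark}
The example is not a knife edge. Every property used in the last step of the proof of Proposition \ref{p:red} is open. Proposition \ref{p:main} therefore continues to hold after small changes in the distances, the farmers' shares, and the parameters.
\end{remark}

\section{A many-city economy}

With more cities, we can bend $M$ so that $\Theta$ restricts to nearly any desired form, up to scale and an exact term.

\begin{proposition}\label{p:any}
Let $\nu<1$ and $\zeta>0$, and let $X$ be a smooth vector field on a sphere $\Sigma$ of any positive dimension. There are a geography, a $C^1$ embedding $\iota:\Sigma\to S_N$, and a vector field $X'$ with $\|X'-X\|_{C^1}<\zeta$, such that $\iota$ carries a positive constant multiple of $X'$ to \eqref{e:D}. The invariant sphere $\iota(\Sigma)$ contains every stable equilibrium and the limit set of almost every solution.
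\end{proposition}

Any flow on a ball extends to a sphere. Hence every behavior that survives small $C^1$ perturbations occurs in the CP model, for each choice of parameters with $\nu<1$. Examples include any finite number of attracting cycles, horseshoes, and hyperbolic strange attractors.

\section{Economies without farmers}\label{s:AA}

In Allen and Arkolakis (2014), all demand comes from mobile workers. For $\lambda\in S_N^\circ$,
\begin{equation}\label{e:AA}
m_i=\Big(\frac{\bar A_i\lambda_i^{\beta_A}}{w_i}\Big)^{\sigma-1},\quad \Delta=\Phi m,\quad
w_i\lambda_i=\sum_j\frac{\phi_{ij}m_i}{\Delta_j}w_j\lambda_j,\quad
\Omega_i=\bar B_i\lambda_i^{\beta_B}w_i\Delta_i^{1/(\sigma-1)}.
\end{equation}
Here $\sigma>1$, the constants $\bar A_i,\bar B_i>0$ are productivities and amenities, and $\beta_A,\beta_B$ are spillover elasticities. Goods are gross substitutes, so $\lambda$ determines wages up to scale. We assume
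\begin{equation}\label{e:AAcond}
\beta_A>-1,\qquad (\sigma-1)\beta_A+\sigma\beta_B<1.
\end{equation}
The second inequality excludes black holes but allows multiple equilibria. Helpman's model, with land rents spent locally, is the case $\beta_A=1/(\sigma-1)$ and $\beta_B<0$, so it always satisfies \eqref{e:AAcond}.

Let $x_i$ be region $i$'s share of income, and define
\[
P(\lambda)=\sum_ix_i\log\Omega_i-\frac{\beta_A+\beta_B}{1+\beta_A}\log\sum_iw_i\lambda_i,
\]
where wages are scaled so that $m\cdot\Phi m=1$. We will show that $dP=\sum_i\log\Omega_i\,dx_i$. Log real wages are thus a gradient with respect to income shares.

\begin{proposition}\label{p:AA}
Consider \eqref{e:AA} under \eqref{e:AAcond}, with any symmetric positive matrix $\Phi$.
\begin{enumerate}
\item If $u=\log$, every solution of \eqref{e:D} in $S_N^\circ$ converges to a spatial equilibrium.
\item The function $P$ has a local maximizer. For any $u$, each local maximizer is a stable spatial equilibrium.
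\end{enumerate}
\end{proposition}

\section{Concluding remarks}

Under the no-black-hole condition, the CP model does not guarantee a stationary pattern of cities. The location of industry can change forever while technology, tastes, and transport costs stay constant. Results on the stable equilibria of many-region economies therefore need a separate argument that such equilibria are reached. Proposition \ref{p:AA} supplies one for models without immobile demand.

Our geographies contain many villages, whose number we have not estimated, and the motion they generate is slow. Their distances are shortest-path lengths in a transport network, but they are not distances in the plane. Whether migration always converges on a line, on a circle, or in the plane remains open. So does the corresponding question for forward-looking workers.

\appendix

\section{Proofs}\label{a:proofs}

Throughout, $C$ denotes a positive constant that may change from line to line.

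\begin{proof}[Proof of Lemma \ref{l:SR}]
We prove the lemma for hinterland economies, which include \eqref{e:SR} as the case $A=\sum_ja_j\delta_{e_j}$. We assume either that $\Phi$ is positive, or that $\Phi=I$, $\lambda$ is interior, and $A$ has an atom at each vertex.

Let $T(\Pi)$ be the right-hand side of \eqref{e:hinter} after substituting for $m$ and $\Delta$. Both of its terms are nondecreasing in $\Pi$. The first is homogeneous of degree one. The second is positive and homogeneous of degree $\rho<1$. Hence $T(t\Pi)<tT(\Pi)$ for $t>1$. If $\Pi$ and $\Pi'$ were fixed points with $t=\max_i\Pi_i'/\Pi_i>1$, we would have $\Pi'\le T(t\Pi)<t\Pi$, a contradiction. This proves uniqueness.

Next, $\sum_im_iT_i(\Pi)=\mu\sum_im_i\Pi_i+1-\mu$. So $\Pi\le T(\Pi)$ implies $\sum_i\lambda_i\Pi_i^{1-\rho}\le1$, with equality at a fixed point. For small $t$ we have $t\mathbf 1\le T(t\mathbf 1)$, so the iterates of $T$ from $t\mathbf 1$ increase. Their coordinates with $\lambda_i>0$ are bounded, and $T$ depends only on these coordinates. The iterates therefore converge to a fixed point.

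Finally, the Jacobian of $\log T$ with respect to $\log\Pi$ is nonnegative with row sums below one. The implicit function theorem gives smooth dependence on $\lambda$ and on parameters.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:village}]
Let $\varphi=\min_{i,j}\phi_{ij}$, and take $0<r<\varphi$. For a city $i$ and distinct villages $v,v'>n$, set
\[
\phi_{iv}=\phi_{vi}=r(\Phi c^v)_i\in[r\varphi,r],\qquad \phi_{vv'}=r^2 .
\]
All entries are at least $r^2$. This gives the triangle inequality in \eqref{e:metric} when the intermediate region is a village or both endpoints are villages. The only other new case is $(\Phi c)_i\ge\phi_{ij}(\Phi c)_j$, which follows from \eqref{e:metric} for the cities.

If no worker lives in a village, then $\Delta_v=r\,c^v\cdot(\Delta_1,\dots,\Delta_n)$. The factor $r$ cancels in the equation for $\Pi_i$, which proves (b).

For (a), take any $\lambda\in S_N$ and write $|m|=\sum_jm_j$. All $\Delta_j$ lie in $[r^2|m|,|m|]$, so $\Pi_i\ge(1-\mu)r^2/|m|$. In the equation for $\Pi_v$, the term $j=v$ is at most
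\[
\mu\Pi_v+\frac{1-\mu}{Nr^2|m|}\le\mu\Pi_v+\frac{\Pi_i}{Nr^4}.
\]
The other terms sum to at most $(r/\varphi)\Pi_i$, because $\phi_{vj}\le(r/\varphi)\phi_{ij}$ for $j\ne v$. Since $\Delta_i\ge r\varphi|m|\ge r\varphi\Delta_v$,
\[
\frac{\Omega_v}{\Omega_i}\le\frac1{1-\mu}\Big(\frac r\varphi+\frac1{Nr^4}\Big)(r\varphi)^{-\nu}.
\]
As $\nu<1$, this is below one if we take $r$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stable}]
Let $\xi_1,\dots,\xi_n$ be independent positive stable variables with $\mathbb Ee^{-t\xi}=e^{-t^\alpha}$. The density $\varrho$ of $\log\xi$ is everywhere positive, and
\[
\mathbb E\xi^z=\frac{\Gamma(1-z/\alpha)}{\Gamma(1-z)}\qquad(\operatorname{Re}z<\alpha)
\]
(Zolotarev, 1986, Chapter 2). By Stirling's formula, this transform decays exponentially on vertical lines. Its only pole with $\operatorname{Re}z<2\alpha$ is a simple one at $\alpha$. Shifting the contour in the inversion formula gives three facts:
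\begin{enumerate}
\item $|\varrho^{(k)}(t)|\le C_ke^{-\alpha t}$ for all real $t$ and all $k\ge0$;
\item each $\varrho^{(k)}$ decays faster than any exponential as $t\to-\infty$;
\item $e^{\alpha t}\varrho(t)\to\alpha/\Gamma(1-\alpha)$ as $t\to\infty$, so $\varrho(t)\ge e^{-\alpha t}/C$ for $t\ge0$.
\end{enumerate}

For $b\in(0,\infty)^n$, let $A_b$ be the law of the point $c\in S_n$ proportional to $(b_i^{1/\alpha}\xi_i)_i$. Set $A^*=A_{\mathbf 1}$. The sum $\sum_ib_i^{1/\alpha}\xi_im_i$ has the law of $(\sum_ib_im_i^\alpha)^{1/\alpha}\xi_1$. Therefore
\begin{equation}\label{e:Hb}
\alpha H_{A_b}(m)=\log\sum_ib_im_i^\alpha-\log\sum_ib_i ,
\end{equation}
which proves the first claim.

In the coordinates $v=\log c\in\R^n/\R\mathbf 1$, the measure $A_b$ has density $Q(v-\alpha^{-1}\log b)$, where
\[
Q(v)=\int_\R\prod_i\varrho(v_i+t)\,dt.
\]
Normalize $v$ so that its smallest coordinate, say $v_1$, is zero. Integrating over $[0,1]$ and using (c) gives $Q(v)\ge e^{-\alpha\sum_i v_i}/C$. For a multi-index $k$, (a) gives
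\[
|\partial^kQ(v)|\le C_k\,e^{-\alpha\sum_iv_i}\int_\R e^{-(n-1)\alpha t}|\varrho^{(k_1)}(t)|\,dt,
\]
and the integral is finite by (a) and (b). Thus $|\partial^kQ|\le C_kQ$. In particular, bounded translates of $Q$ are bounded by a multiple of $Q$.

For $m>0$, the function $\log(c\cdot m)$ is bounded in $c$. We may therefore differentiate \eqref{e:Hb} in $b$ under the integral. For $k\ne0$, the signed measure $\partial_b^kA_b|_{b=\mathbf 1}$ has mass zero and is dominated by a multiple of $A^*$. Its log-sum is
\[
\alpha^{-1}(-1)^{|k|-1}(|k|-1)!\,\prod_iy_i^{k_i}+\mathrm{const}.
\]
Linear combinations give every polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:red}]
For $\theta\in(0,1)$, let $K=\{\lambda\in S_n:\min_i\lambda_i\ge\theta\max_i\lambda_i\}$. We will use the following boundary condition.
\begin{quote}
(R) Whenever $\min_i\lambda_i\le\theta\max_i\lambda_i$, each smallest city has a strictly higher $\Omega$ than each largest city.
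\end{quote}
Appendix \ref{a:dyn} defines \emph{simple} vector fields on $K$ and states the facts (F1)--(F4). We choose $\theta$, $\eta$, a polynomial $W_1$, a freeness $\epsilon$, and $N$, in that order. Vectors in $\R^n$ modulo constants are identified with covectors on $S_n$, and $\equiv$ denotes equality modulo constants.

\medskip\noindent\textbf{Step 1: Isolated cities near the boundary.}
Consider $(I,A_0)$ on $S_n^\circ$. Since $\lambda_i=m_i^{1-\rho}R_i^\rho$ and $m$ is proportional to $(y_i^{1/\alpha})_i$, \eqref{e:base} gives
\[
\lambda_i=\frac{L_i}{\sum_jL_j},\qquad \Omega_i=\chi_\eta(1+\eta h_i),
\]
where $L_i=y_i^\gamma(1+\eta h_i)^\rho$ and $\chi_\eta=(\sum_jL_j)^{\alpha/(1-\rho)}$. The map $y\mapsto\lambda$ is a diffeomorphism of $S_n^\circ$, whose inverse is supplied by Lemma \ref{l:SR}. At critical points of $V$ it agrees with $\Lambda$, and $\chi_\eta=\chi$.

We have $h_i=k_i/y_i+O(1)$ uniformly on $S_n^\circ$. For small $\eta$, therefore, $y_i/2\le R_i\le1$, and so
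\[
\frac{y_i^\gamma}{2n}\le\lambda_i\le2n^\gamma y_i^{(1-\rho)/\alpha}.
\]
It follows that $h_j$ is bounded for a largest city $j$, while $h_i\to\infty$ as $\lambda_i\to0$. Both statements are uniform in $\eta$. Fix $\theta$ so that (R) holds on $S_n^\circ$ for all small $\eta$. The same bounds show that the preimage of $K$ lies in a compact set $K'\subset S_n^\circ$ independent of $\eta$.

\medskip\noindent\textbf{Step 2: Isolated cities in the interior.}
Equation \eqref{e:D} says that $\frac d{dt}\log\lambda\equiv u(\Omega)$. In the coordinates $y$, it reads
\[
G\dot y\equiv u(\Omega),\qquad\text{where}\quad (G\xi)_i=\gamma\xi_i/y_i+\rho\,d\log(1+\eta h_i)(\xi).
\]
On $K'$ we have $G=\gamma g+O(\eta)$ and $u(\Omega)\equiv\eta\chi_\eta u'(\chi_\eta)\,(h+O(\eta|h|))$. Since $dV\equiv h$ and $y\cdot h=0$,
\[
\dot V=\frac{\eta\chi_\eta u'(\chi_\eta)}{\gamma}\Big(\sum_iy_ih_i^2+O(\eta|h|^2)\Big).
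\]
For small $\eta$, this is positive on $K'$ except at critical points of $V$.

At a critical point, $G=\gamma g+\rho\eta V''$ is symmetric, and it is positive definite for small $\eta$. The linearization of the dynamics there is a positive multiple of $G^{-1}V''$. It is diagonalizable, with real eigenvalues that have the same signs as those of $V''$. So $y^*$ is hyperbolic and unstable, and $M$ is a normally attracting manifold of rest points. By (R), both correspond to interior points of $K$. By (F1) and (F2), the vector field is simple. Fix such an $\eta$.

\medskip\noindent\textbf{Step 3: Opening trade.}
Let $\Phi_\epsilon$ have off-diagonal entries $\epsilon$ for paired cities and $\epsilon^2$ otherwise. It satisfies \eqref{e:metric} for $0<\epsilon<1$. Let $A_\epsilon=A_0+\epsilon A^{W_1}$, where the polynomial $W_1$ is chosen in Step 4. By \eqref{e:A0}, this is a probability measure for small $\epsilon$.

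We check (R) on the closed simplex. Put $b=(1-\mu)\eta\min_ik_i$. The atoms at the vertices give $\Pi_i\ge b/\Delta_i\ge b/|m|$, so $m_i\le\lambda_i(|m|/b)^\rho$. Summing yields $|m|\le\bar m:=b^{-\rho/(1-\rho)}$, and hence $m_i\le\lambda_i\bar m$. Consequently,
\[
\Omega_i\ge b\Delta_i^{-\alpha}\ge b\big((\lambda_i+\epsilon)\bar m\big)^{-\alpha}.
\]
For a largest city $j$, the inequality $\lambda_j\Pi_j^{1-\rho}\le1$ gives $\Omega_j\le n^{1/(1-\rho)}\bar m^\nu$. So there is $\theta_1>0$ such that (R) holds whenever $\epsilon\le\theta_1$ and $\min_i\lambda_i\le\theta_1$.

On compact subsets of $S_n^\circ$, $\Omega$ is smooth in $(\lambda,\epsilon)$ near $\epsilon=0$. For small $\epsilon$, (R) therefore also holds where $\min_i\lambda_i\ge\theta_1$, by Step 1. The vector field remains simple by Lemma \ref{l:open}.

\medskip\noindent\textbf{Step 4: The motion along $M$.}
Write $\Phi_\epsilon=I+\epsilon\Psi+O(\epsilon^2)$, and let $U=\alpha\nabla H_{A_0}(m)\cdot\Psi m$. This expression is homogeneous of degree zero, so it is a smooth function of $y$. It does not depend on $W_1$. Up to a constant,
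\[
H_{A_\epsilon}(\Phi_\epsilon m)=H_{A_0}(m)+\frac\epsilon\alpha(W_1+U)+O(\epsilon^2),
\]
and the integral in \eqref{e:hinter} is the derivative of the left-hand side with respect to $m_i$.

Let $i$ be paired with $j$. Multiplying \eqref{e:hinter} by $m_i$ and using $\Delta_i=m_i+\epsilon m_j+O(\epsilon^2)$, we get
\[
m_i\Pi_i=R_i+\epsilon\Big[\kappa\Big(R_j\frac{m_i}{m_j}-R_i\frac{m_j}{m_i}\Big)+y_iD_i(W_1+U)\Big]+O(\epsilon^2),
\]
where $y$ and $R$ are evaluated at the equilibrium value of $m$. Also,
\[
\log\Omega_i=\log(m_i\Pi_i)-\alpha\log m_i+\epsilon\nu\frac{m_j}{m_i}+O(\epsilon^2).
\]
For an unpaired city, the terms involving $j$ are absent.

Now hold $\lambda\in\Lambda(M)$ fixed, and let $y'$ be the derivative of $y(m)$ with respect to $\epsilon$ at zero. On $M$ we have $R=y$, and in general $m_j/m_i=(y_j/y_i)^s$. Therefore
\begin{equation}\label{e:first}
\partial_\epsilon\log\Omega\,\big|_{\epsilon=0}\equiv\eta V''y'+\Theta+d(W_1+U).
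\end{equation}

Keep the coordinates of Step 2, and write the vector field as $X_0+\epsilon X_1+O(\epsilon^2)$. On $M$, we have $GX_1\equiv\chi u'(\chi)\,\partial_\epsilon\log\Omega$. By (F4), the motion on the perturbed manifold is $\epsilon Y_1+O(\epsilon^2)$ in $C^1$, where $Y_1$ is the projection of $X_1$ onto $TM$ along the range of $G^{-1}V''$. This projection is $G$-orthogonal. For $\xi\in TM$ we have $V''\xi=0$, so $G\xi=\gamma g\xi$, and the first term of \eqref{e:first} vanishes on $\xi$. Hence
\[
g(Y_1,\xi)=\psi\,\big(\Theta+d(W_1+U)\big)(\xi)\qquad(\xi\in TM).
\]
Choose the polynomial $W_1$ close to $f-U$ in $C^2(M)$, and then fix $\epsilon$ small. The motion on the perturbed manifold, divided by $\epsilon$, is then as close to $Y$ in $C^1$ as we wish.

\medskip\noindent\textbf{Step 5: Finitely many farmers.}
Choose $c^1,c^2,\dots\in S_n$, with $c^i=e_i$ for $i\le n$, whose empirical measures converge weakly to $A_\epsilon$. Since $\Phi_\epsilon$ is positive, the integrand in \eqref{e:hinter} and its derivatives in $m$ are jointly continuous for $c\in S_n$ and nonzero $m\ge0$. The maps $T$ in the proof of Lemma \ref{l:SR} therefore converge locally in $C^1$. By the implicit function theorem and uniqueness, $\Omega$ converges in $C^1(S_n)$.

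For large $N$, condition (R) persists by compactness. Simplicity and the estimate of Step 4 persist by Lemma \ref{l:open}. Let $\lambda^*$ be the resulting hyperbolic point and $\iota(M)$ the resulting invariant manifold. Lemma \ref{l:village} embeds this economy in a geography with $N$ regions, which proves (a).

\medskip\noindent\textbf{Step 6: The full economy.}
By Lemma \ref{l:village}(a), every spatial equilibrium lies in $S_n$, and by (R) it lies in $K$. A rest point is chain transitive, so the equilibrium is $\lambda^*$ or belongs to $\iota(M)$. Conversely, $\lambda^*$ is an equilibrium, and it has an unstable eigenvalue. This proves (b).

Take a solution with all coordinates positive. By Lemma \ref{l:village}(a) and compactness, $\lambda_v/\lambda_1$ decays exponentially for each village $v$. By compactness again, (R) holds among the cities with a uniform gap once the villages are nearly empty. From then on, the ratio of the smallest city to the largest grows at a rate bounded away from zero whenever it is at most $\theta$. The limit set therefore lies in $K$. By (F1) and simplicity, it is $\{\lambda^*\}$ or a subset of $\iota(M)$.

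The village directions add only negative eigenvalues at $\lambda^*$. So $\lambda^*$ is hyperbolic in $S_N$, and its stable manifold has positive codimension and measure zero. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:any}]
Let $r=\dim\Sigma+1$ and $n=2r+1$. Write $y=(z,q,y_n)$ with $z,q\in\R^r$, use $(z,q)$ as coordinates, and pair the city of $z_k$ with that of $q_k$. Let $p=y_n\prod_kz_kq_k^2$ and $\ell=\log p$. The strictly concave function $\ell$ is maximized at the point $y^*$ with $z_k^*=y_n^*=1/(3r+1)$ and $q_k^*=2/(3r+1)$. For a polynomial map $b:\R^r\to\R^r$, define
\[
V_\tau=\ell-p/p_0-|q-q^*-\tau b(z)|^2,
\]
where $\beta:=p(y^*)/p_0-1>0$ is small.

We first show that $V_0$ is admissible. Its critical points satisfy $(1-p/p_0)\,d\ell=2(q-q^*)\cdot dq$. If $y\ne y^*$, then $d\ell(y-y^*)<0$, and so
\begin{equation}\label{e:crit}
(p/p_0-1)\,|d\ell(y-y^*)|=2|q-q^*|^2.
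\end{equation}
Thus $p\ge p_0$. If $p>p_0$, then $\partial_z\ell=0$. This means $z_k=y_n$ for all $k$, which implies $|y-y^*|\le C|q-q^*|$. The left-hand side of \eqref{e:crit} is then at most $C\beta|q-q^*|^2$, which for small $\beta$ forces $y=y^*$. The critical set is therefore $y^*$ together with
\[
M_0=\{p=p_0,\ q=q^*\}.
\]
This set is the smooth boundary of a convex body in $z$-space, and we identify it with $\Sigma$. For small $\beta$, we have $z_k<q_k^*$ on $M_0$.

At $y^*$, the Hessian is $-\beta\ell''-2|dq|^2$. It is positive definite on $\{dq=0\}$, and the Schur complement of that block is negative definite for small $\beta$. On $M_0$, the Hessian is $-(d\ell)^2-2|dq|^2$, and $(p,q)$ is a submersion. So $V_0$ is admissible. Fix $\beta$.

For small $\tau$, the logarithmic terms keep the critical points of $V_\tau$ in a fixed compact set. They therefore lie near $y^*$ or near $M_0$. Near $y^*$ there is exactly one, with the same signature. Near $M_0$, $V_\tau$ is the composition of the submersion $(p,\,q-q^*-\tau b(z))$ with a function whose only critical point is a nondegenerate maximum at $(p_0,0)$. Thus $V_\tau$ is admissible, with critical manifold
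\[
M_\tau=\{p=p_0,\ q=q^*+\tau b(z)\}.
\]
There is a smooth family of diffeomorphisms $j_\tau:M_0\to M_\tau$ with $j_0$ the identity.

By \eqref{e:curl} and the convexity of $S_n^\circ$, there is a smooth function $f$ such that
\[
\Theta+df=\sum_k\Big(\int_{q_k^*}^{q_k}J(z_k,t)\,dt\Big)dz_k.
\]
It follows that, in $C^1(M_0)$,
\[
j_\tau^*(\Theta+df)=\tau\sum_kJ(z_k,q_k^*)\,b_k(z)\,dz_k+O(\tau^2).
\]
On $M_0$, write $g(X,\cdot)/\psi=\sum_k\tilde b_k\,dz_k$ with smooth coefficients. Since $J(z_k,q_k^*)>0$ there, we can choose each polynomial $b_k$ close to $\tilde b_k/J(z_k,q_k^*)$ in $C^1(M_0)$. For small $\tau>0$, the field $Y$ of Proposition \ref{p:red}, pulled back by $j_\tau$ and divided by $\tau$, is then within $\zeta/2$ of $X$. Applying Proposition \ref{p:red} with a sufficiently small tolerance completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:AA}]
Let $r=\sigma/(\sigma-1)>1$ and $Z_i=\bar A_i\lambda_i^{1+\beta_A}$. The function
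\[
\tfrac12\,m\cdot\Phi m+(\sigma-1)\sum_iZ_im_i^{1-r}
\]
is strictly convex and coercive in $\log m$. Its minimizer is analytic in $\lambda$ and satisfies $m_i^r\Delta_i=Z_i$. The wages that correspond to this $m$ satisfy $w_i\lambda_i=m_i\Delta_i$, so they solve \eqref{e:AA} by the symmetry of $\Phi$.

Rescale wages so that $m\cdot\Phi m=1$, and let $E=\sum_iw_i\lambda_i$. Then
\begin{equation}\label{e:Z}
x_i=m_i\Delta_i,\qquad Z_i=E\,m_i^r\Delta_i.
\end{equation}
Put $v_i=\log\Omega_i-\frac{\beta_A+\beta_B}{1+\beta_A}\log E$, so that $P=\sum_ix_iv_i$. Eliminating $w_i$ and $\lambda_i$ by \eqref{e:AA} and \eqref{e:Z} gives
\[
v_i=c_i+c'\log m_i+c''\log\Delta_i
\]
for constants $c_i,c',c''$. Symmetry of $\Phi$ implies $\sum_ix_i\,d\log\Delta_i=\sum_ix_i\,d\log m_i$. These two sums add up to $d\sum_ix_i=0$, so both vanish. Hence
\[
dP=\sum_iv_i\,dx_i=\sum_i\log\Omega_i\,dx_i.
\]

The stochastic matrix $B_{ij}=\phi_{ij}m_j/\Delta_i$ is positive, and it is self-adjoint for $\langle\xi,\xi'\rangle=\sum_ix_i\xi_i\xi_i'$. Its eigenvalues thus lie in $(-1,1]$. We have $d\log x=(I+B)\,d\log m$ and, by \eqref{e:Z},
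\[
(1+\beta_A)\,d\log\lambda\equiv(rI+B)\,d\log m.
\]
Let $\tilde v=v-P\mathbf 1$, which vanishes exactly at equilibria. Along \eqref{e:D},
\[
\dot P=(1+\beta_A)\big\langle\tilde v,\,(I+B)(rI+B)^{-1}u(\Omega)\big\rangle.
\]
The operator in this formula is positive definite and preserves constants. If $u=\log$, then $u(\Omega)\equiv\tilde v$. On compact subsets of $S_N^\circ$, we conclude that
\begin{equation}\label{e:angle}
\dot P\ge|\tilde v|^2/C\qquad\text{and}\qquad \dot P\ge|\nabla P|\,|\dot\lambda|/C.
\end{equation}
For general $u$, near an equilibrium, $u(\Omega)$ equals a positive multiple of $\tilde v$ plus $O(|\tilde v|^2)$, modulo constants. So \eqref{e:angle} holds there as well.

Under our normalization, $\max_im_i$ and all $\Delta_i$ lie between positive constants. By \eqref{e:Z}, so does $E$. It follows that
\[
\log\Omega_i=\frac{(\sigma-1)\beta_A+\sigma\beta_B-1}{\sigma}\log\lambda_i+O(1)
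\]
uniformly on $S_N^\circ$. By \eqref{e:AAcond}, (R) holds for some $\theta$. Every solution thus enters the compact set $K$ and stays there.

Since $P$ is analytic, \L ojasiewicz's inequality applies. Near any $\lambda^0$, we have $|\nabla P|\ge|P-P(\lambda^0)|^\vartheta/C$ for some $\vartheta\in(0,1)$. Consider a piece of trajectory that starts at $\lambda$, stays in this neighborhood, and has $P\le P(\lambda^0)$. By \eqref{e:angle}, its length is at most
\begin{equation}\label{e:length}
C\big(P(\lambda^0)-P(\lambda)\big)^{1-\vartheta}.
\end{equation}
Let $u=\log$, and take $\lambda^0$ to be a limit point of a solution. Once the solution is close enough to $\lambda^0$, \eqref{e:length} prevents it from leaving the neighborhood. It has finite length and converges to $\lambda^0$, which must be an equilibrium. This proves (a).

Still with $u=\log$, \eqref{e:angle} shows that every local maximizer of $P$ is an equilibrium. The same holds for a maximizer of $P$ over the forward-invariant set $K$. By (R), the latter lies in the interior of $K$, so it is a local maximizer. Finally, for any $u$, \eqref{e:length} at a local maximizer $\lambda^0$ gives Lyapunov stability. This proves (b).
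\end{proof}

\section{Limit sets and invariant manifolds}\label{a:dyn}

A nonempty compact invariant set $\mathcal L$ is \emph{chain transitive} if, for all $\zeta,T>0$, any two of its points can be joined within $\mathcal L$ by finitely many pieces of trajectory of duration at least $T$, separated by jumps smaller than $\zeta$. We use four standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item The limit set of a trajectory with compact closure is chain transitive. Chain transitive sets are connected (Bena\"im, 1999, Section 5).
\item Suppose that a continuous function increases strictly along nonconstant trajectories and takes finitely many values at rest points. Then every chain transitive set consists of rest points (Bena\"im, 1999, Proposition 6.4).
\item A compact normally hyperbolic invariant manifold, and in particular a hyperbolic rest point, persists under $C^1$-small perturbations of the vector field. The perturbed manifold is a $C^1$-close graph over the original one and is normally hyperbolic of the same type. It contains every complete orbit that stays in a fixed neighborhood (Fenichel, 1971; Hirsch et al., 1977, Theorem 4.1).
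\item Let $X_\epsilon=X_0+\epsilon X_1+O(\epsilon^2)$ be a smooth family, and let $M$ be a compact normally hyperbolic manifold of rest points of $X_0$. For any finite $k$, the perturbed graphs are jointly $C^k$ in the base point and small $\epsilon$. The vector field induced on $M$ is $\epsilon Y_1+O(\epsilon^2)$ in $C^1$, where $Y_1$ is the projection of $X_1$ onto $TM$ along the range of $DX_0$ (Fenichel, 1979).
\end{enumerate}

Call a $C^1$ vector field defined near $K$ \emph{simple} if it satisfies two conditions. First, the interior of $K$ contains an unstable hyperbolic rest point and, disjoint from it, a compact normally attracting invariant manifold. Second, every chain transitive subset of $K$ is that point or lies in that manifold.

\begin{lemma}\label{l:open}
Simple vector fields form a $C^1$-open set. The invariant manifold and the vector field induced on it vary continuously in $C^1$.
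\end{lemma}

\begin{proof}
Let $X_k\to X$ in $C^1$, with $X$ simple. The point and the manifold persist by (F3). Write the manifolds as graphs $\iota_k$ with respect to a fixed smooth tubular projection $\pi$. The induced fields are $(D\pi\,X_k)\circ\iota_k$, which converge in $C^1$.

Let $\mathcal L_k\subset K$ be chain transitive for $X_k$, and pass to a Hausdorff limit $\mathcal L$ along a subsequence. The pieces of any chain can be subdivided to have durations in $[T,2T]$, and the flows converge uniformly over such times. So $\mathcal L$ is chain transitive for $X$, and it is the point or lies in the manifold. For large $k$, the invariant set $\mathcal L_k$ then lies in the corresponding neighborhood of (F3). It is therefore the perturbed point or lies in the perturbed manifold.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

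Absil, P.-A. and Kurdyka, K. (2006). On the stable equilibrium points of gradient systems. \emph{Systems \& Control Letters}, 55:573--577.

Akamatsu, T., Mori, T., Osawa, M., and Takayama, Y. (2019). Spatial scale of agglomeration and dispersion: Number, spacing, and the spatial extent of cities. arXiv:1912.05113.

Akamatsu, T., Takayama, Y., and Ikeda, K. (2012). Spatial discounting, Fourier, and racetrack economy. \emph{Journal of Economic Dynamics and Control}, 36:1729--1759.

Allen, T. and Arkolakis, C. (2014). Trade and the topography of the spatial economy. \emph{Quarterly Journal of Economics}, 129:1085--1140.

Baldwin, R. (2001). Core-periphery model with forward-looking expectations. \emph{Regional Science and Urban Economics}, 31:21--49.

Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es XXXIII}, 1--68.

Cardell, N. S. (1997). Variance components structures for the extreme-value and logistic distributions with application to models of heterogeneity. \emph{Econometric Theory}, 13:185--213.

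Currie, M. and Kubin, I. (2006). Chaos in the core-periphery model. \emph{Journal of Economic Behavior \& Organization}, 60:252--275.

Debreu, G. (1974). Excess demand functions. \emph{Journal of Mathematical Economics}, 1:15--21.

Fenichel, N. (1971). Persistence and smoothness of invariant manifolds for flows. \emph{Indiana University Mathematics Journal}, 21:193--226.

Fenichel, N. (1979). Geometric singular perturbation theory for ordinary differential equations. \emph{Journal of Differential Equations}, 31:53--98.

Forslid, R. and Ottaviano, G. (2003). An analytically solvable core-periphery model. \emph{Journal of Economic Geography}, 3:229--240.

Fujita, M., Krugman, P., and Venables, A. (1999). \emph{The Spatial Economy}. MIT Press.

Ginsburgh, V., Papageorgiou, Y., and Thisse, J.-F. (1985). On existence and stability of spatial equilibria and steady-states. \emph{Regional Science and Urban Economics}, 15:149--158.

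Harris, B. and Wilson, A. (1978). Equilibrium values and dynamics of attractiveness terms in production-constrained spatial-interaction models. \emph{Environment and Planning A}, 10:371--388.

Helpman, E. (1998). The size of regions. In \emph{Topics in Public Economics}. Cambridge University Press.

Hirsch, M., Pugh, C., and Shub, M. (1977). \emph{Invariant Manifolds}. Springer.

Ikeda, K., Aizawa, H., and Gaspar, J. M. (2026). Bifurcation mechanism at a sustain point of a long narrow economy. arXiv:2607.10204.

Krugman, P. (1991). Increasing returns and economic geography. \emph{Journal of Political Economy}, 99:483--499.

Kucheryavyy, K., Lyn, G., and Rodr\'iguez-Clare, A. (2024). Spatial equilibria: The case of two regions. \emph{Journal of International Economics}, 152:104008.

Ohtake, K. (2025). A footloose entrepreneur model in a continuous space. arXiv:2505.11241.

Osawa, M., Akamatsu, T., and Kogure, Y. (2020). Most likely retail agglomeration patterns: Potential maximization and stochastic stability of spatial equilibria. arXiv:2011.06778.

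Oyama, D. (2009). Agglomeration under forward-looking expectations: Potentials and global stability. \emph{Regional Science and Urban Economics}, 39:696--713.

Robert-Nicoud, F. (2005). The structure of simple `New Economic Geography' models (or, on identical twins). \emph{Journal of Economic Geography}, 5:201--234.

Sandholm, W. (2001). Potential games with continuous player sets. \emph{Journal of Economic Theory}, 97:81--108.

Smale, S. (1976). On the differential equations of species in competition. \emph{Journal of Mathematical Biology}, 3:5--7.

Tabuchi, T. and Zeng, D.-Z. (2004). Stability of spatial equilibrium. \emph{Journal of Regional Science}, 44:641--660.

Zolotarev, V. M. (1986). \emph{One-Dimensional Stable Distributions}. American Mathematical Society.

\endgroup
\end{document}
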